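\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sM}{\mathsf M}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Well-posedness and Finite-time Breakdown\\ for the Surface Semi-Geostrophic Equations}
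\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The surface semi-geostrophic equations describe a rotating stratified fluid of constant potential vorticity by means of an active scalar on the boundary of a strip. Lisai and Wilkinson constructed local-in-time classical solutions for small data. We prove existence and uniqueness in $C^{k+1,\alpha}$, $k\ge0$, with no loss of derivatives, for all data whose change to Hoskins' coordinates is non-degenerate. We then show that solutions can break down in finite time, however small and smooth the data. The shortest lifespan among data of size $\ep$ lies between $c\ep^{-1}$ and $C\ep^{-1}\log(1/\ep)$. As a consequence, the three-dimensional incompressible semi-geostrophic equations form singularities from smooth data arbitrarily close to rest.
\end{abstract}

\section{Introduction}

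The semi-geostrophic equations (SG) approximate the slow, large-scale motion of a rotating stratified fluid, and are the classical model for atmospheric fronts. For constant potential vorticity, Hoskins \cite{Hos} reduced them to an evolution on the boundary. Let $\Omega=\T^2\times(0,1)$, where $\T^2=\R^2/\mathbb Z^2$, with points $(X,z)$ and boundary components $\Gamma_0=\{z=0\}$ and $\Gamma_1=\{z=1\}$. The surface semi-geostrophic equations (SSG) are
\begin{equation}\label{SSG}
\partial_t\theta+w\cdot\nabla_X\theta=0,\qquad w=\nabla_X^\perp\Phi\qquad\text{on }\partial\Omega,
\end{equation}
where $\nabla_X^\perp=(-\partial_2,\partial_1)$ and, at each time,
\begin{equation}\label{BVP}
\Delta\Phi=\det D_X^2\Phi\ \text{ in }\Omega,\qquad \partial_n\Phi=\theta\ \text{ on }\partial\Omega,\qquad \int_\Omega\Phi=0 .
\end{equation}
Without the determinant, this is the surface quasi-geostrophic equation (SQG) \cite{CMT} at finite depth.

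Lisai and Wilkinson \cite{LW} solved SSG for a short time and small data, and they expected singularities to form in finite time. In this paper we remove the smallness assumption and prove that expectation correct.

\subsection{Eulerian coordinates and Hoskins' coordinates}

In Eulerian coordinates $x\in\R^2\times[0,1]$, SG reads
\begin{equation}\label{SG}
(\partial_t+u\cdot\nabla)\nabla P=J(\nabla P-x),\qquad \dv u=0,\qquad u_3=0\ \text{ for }x_3\in\{0,1\},
\end{equation}
where $Jy=(-y_2,y_1,0)$. We always take $u$ and $P-\frac12|x|^2$ to be $\mathbb Z^2$-periodic in $(x_1,x_2)$. The uniformly stratified state of rest is $P=\frac12|x|^2$.

Hoskins' coordinates are related to $x$ by $x=(X-\nabla_X\Phi,z)$. The horizontal Jacobian matrix of this map is
\[
A=I-D_X^2\Phi ,
\]
and the differential equation in \eqref{BVP} is the same as
\begin{equation}\label{MA}
1+\Phi_{zz}=\det A .
\end{equation}
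At a maximum of $\Phi(\cdot,z)$ we have $A\ge I$. Hence the change of coordinates is non-degenerate on $\overline\Omega$ exactly when $A>0$, which is also the condition for \eqref{MA} to be elliptic.

\subsection{Brief Review of Earlier Results}

Global weak solutions of SG were constructed by Benamou and Brenier \cite{BB} in dual coordinates and by Cullen and Feldman \cite{CF} in Lagrangian coordinates. Ambrosio, Colombo, De Philippis and Figalli \cite{ACDF} obtained Eulerian weak solutions for a class of data. Short-time smooth solutions in various settings are studied in \cite{Loe,Wil,Sil}. For SSG, the only existence theorem we know is the following.

\begin{thm*}[\cite{LW}]
Let $\theta_0$ vanish on $\Gamma_0$, have mean zero and be sufficiently small in $C^{k+2,\alpha}$. Then SSG has a local-in-time classical solution with values in $C^{k+1,\alpha}$. It is unique if $k\ge2$.
\end{thm*}

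Hoskins and Bretherton \cite{HB} found two-dimensional semi-geostrophic flows that form fronts in finite time. These are driven by an imposed background field that is unbounded in space. We know of no earlier proof of breakdown for SSG, or for \eqref{SG} in the periodic strip.

For SQG, growth of norms is proved in \cite{KN,HK,DEJ}, while blow-up from smooth data remains open (see \cite{CMX}). For the two-dimensional Euler equations, Denisov \cite{Den} obtained gradient growth from a saddle point of the stable steady state $\cos x_1+\cos x_2$; see also \cite{Zla,JYZ}. Our construction starts from his idea.

\subsection{Main Results}

Fix $\alpha\in(0,1)$, and let $k\ge0$ be an integer.

\begin{de}
A solution $\Phi\in C^2(\overline\Omega)$ of \eqref{BVP} is \emph{admissible} if $A>0$ on $\overline\Omega$. We then put
\[
\sM(\Phi)=\|D^2\Phi\|_{L^\infty}+\|A^{-1}\|_{L^\infty}.
\]
Let $\cA$ be the set of $\theta\in C^{1,\alpha}(\partial\Omega)$ for which \eqref{BVP} has an admissible solution in $C^{2,\alpha}(\overline\Omega)$. This solution is unique, by Theorem \ref{ell}. A \emph{classical solution} of SSG on $[0,T]$ is a function $\theta\in C^1([0,T]\times\partial\Omega)\cap L^\infty(0,T;C^{1,\alpha})$ that satisfies \eqref{SSG}, with $\theta(t)\in\cA$ for all $t$.
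\end{de}

\begin{thm}[Well-posedness]\label{LWP}
Every $\theta_0\in\cA\cap C^{k+1,\alpha}$ has a unique maximal classical solution. It is defined on an interval $[0,T^*)$ with $T^*=T^*(\theta_0)>0$, and belongs to $L^\infty_{\rm loc}([0,T^*);C^{k+1,\alpha})$. If $T^*<\infty$, then
\[
\limsup_{t\uparrow T^*}\sM(\Phi(t))=\infty .
\]
There are $c,\ep_0>0$ such that every mean-zero $\theta_0$ with $\|\theta_0\|_{C^{1,\alpha}}\le\ep\le\ep_0$ lies in $\cA$, has $T^*>c/\ep$, and satisfies $\|\theta(t)\|_{C^{1,\alpha}}\le2\ep$ for $t\le c/\ep$.
\end{thm}

\begin{thm}[Breakdown from small smooth data]\label{BU}
For each $k$ there are $C_k,\ep_k>0$ with the following property. For $0<\ep\le\ep_k$ there exist $b>0$ and a smooth $\theta_*\in\cA$, vanishing on $\Gamma_0$, such that $\|\theta_*\|_{C^{k+2}}\le\ep$ and
\[
T^*(\theta_0)\le C_k\,\ep^{-1}\log(1/\ep)
\]
for every $\theta_0\in\cA$ that vanishes on $\Gamma_0$ and satisfies $\|\theta_0-\theta_*\|_{L^\infty}\le b$.
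\end{thm}

Thus breakdown occurs on an open set of data in the setting of \cite{LW}. Let $\mathsf T_k(\ep)$ be the infimum of $T^*$ over mean-zero data that vanish on $\Gamma_0$ and have $C^{k+1,\alpha}$ norm at most $\ep$. For small $\ep$ the two theorems give
\begin{equation}\label{life}
c\,\ep^{-1}\le\mathsf T_k(\ep)\le C\,\ep^{-1}\log(1/\ep).
\end{equation}
We have not closed the logarithmic gap. Proposition \ref{SQG} shows that an upper bound $C/\ep$ would imply blow-up for SQG at finite depth.

\begin{cor}\label{corSG}
For every $k$ and $\ep>0$ there is a smooth convex $P_0$, with $\det D^2P_0=1$ and $\|P_0-\frac12|x|^2\|_{C^k}\le\ep$, such that the unique smooth solution $(\nabla P,u)$ of \eqref{SG} with datum $\nabla P_0$ has a finite lifespan $T^*$, and $\limsup_{t\uparrow T^*}\|D^2P(t)\|_{L^\infty}=\infty$.
\end{cor}

\begin{rmk}
Some restriction on $\theta_0$ in Theorem \ref{LWP} is necessary. If $\theta$ depends only on $X_1$, then by uniqueness so does an admissible $\Phi$, which is therefore harmonic. It follows that the datum equal to $b\cos2\pi X_1$ on $\Gamma_1$ and to $0$ on $\Gamma_0$ lies in $\cA$ if and only if $|b|<\tanh(2\pi)/2\pi$.
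\end{rmk}

\subsection{Structure of Paper}

Section \ref{s2} relates SSG to SG. Section \ref{s3} treats the boundary value problem, and Section \ref{s4} proves Theorem \ref{LWP}. In Section \ref{s5} we build a small steady state that is constant near the separatrices of a saddle point. In Section \ref{s6} we dig a valley of depth $a$ at the saddle. The flow makes this valley much thinner than $a$, and we show that admissibility forbids this. The solution may become very irregular along the way, so the estimates used there depend only on the inequality $A>0$, and not on $\sM$. Section \ref{s7} contains closing remarks, and the Appendix records two transport estimates.

\section{Equivalence of SSG and SG}\label{s2}

We recall Hoskins' transformation \cite{Hos} in the form of a partial Legendre transform. If $A>0$, the function $U=\frac12|X|^2-\frac12z^2-\Phi$ is uniformly convex in $X$. Define
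\[
P(x',z)=\sup_{X\in\R^2}\,\{x'\cdot X-U(X,z)\}.
\]
The supremum is attained where $x'=X-\nabla_X\Phi$. The same transform recovers $\Phi$ from any $P$ with $D^2P>0$. With $y=\nabla_X\Phi_z$, differentiation gives
\begin{equation}\label{Hess}
\nabla P=(X,\,z+\Phi_z),\qquad
D^2P=\begin{pmatrix}A^{-1}&A^{-1}y\\ (A^{-1}y)^{T}&1+\Phi_{zz}+y\cdot A^{-1}y\end{pmatrix}.
\end{equation}
In particular $\det D^2P=(1+\Phi_{zz})/\det A$. So admissible solutions of \eqref{MA} correspond to convex solutions of $\det D^2P=1$. For these, \eqref{Hess} shows that a bound on either of $\sM(\Phi)$ and $\|D^2P\|_{L^\infty}$ gives a bound on the other.

\begin{pr}\label{equiv}
This transform identifies smooth classical solutions of SSG with smooth solutions $(\nabla P,u)$ of \eqref{SG} that satisfy $D^2P>0$ and $\det D^2P=1$ at $t=0$.
\end{pr}

\begin{proof}
When $D^2P>0$, the first equation in \eqref{SG} determines $u$ from $P$. Write $D_t=\partial_t+u\cdot\nabla$. Differentiate that equation in $x$, multiply by $(D^2P)^{-1}$ and take the trace. Since $J$ is antisymmetric,
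\[
D_t\log\det D^2P+\dv u=0 .
\]
The horizontal components of the same equation say that $D_tX=\nabla_X^\perp\Phi$. The third component then says that
\[
(\partial_t+\nabla_X^\perp\Phi\cdot\nabla_X)\Phi_z+(1+\Phi_{zz})u_3=0 .
\]
Hence a solution of SSG gives $\dv u=0$, and $u_3=0$ on the boundary. Conversely, for a solution of \eqref{SG} the identity $\det D^2P=1$ persists, so $D^2P$ stays positive. The last display then reduces on $\partial\Omega$ to \eqref{SSG}.
\end{proof}

\section{The Neumann-to-Dirichlet Operator}\label{s3}

\begin{thm}\label{ell}
Let $\Phi,\bar\Phi$ denote admissible solutions of \eqref{BVP} with data $\theta,\bar\theta$.
\begin{itemize}
\item[(i)] $\|\Phi-\bar\Phi\|_{H^1}\le C\|\theta-\bar\theta\|_{L^2}$, where $C$ depends only on a bound for $\|\bar A^{-1}\|_{L^\infty}$. In particular, $\mathcal S[\theta]:=\Phi$ is well defined on $\cA$.
\item[(ii)] $\cA\cap C^{k+1,\alpha}$ contains $0$ and is open in the space of mean-zero $C^{k+1,\alpha}$ functions. On this set $\mathcal S$ is a smooth map into $C^{k+2,\alpha}(\overline\Omega)$.
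\item[(iii)] If $\theta\in\cA\cap C^{k+1,\alpha}$ and $\sM(\Phi)\le M$, then $\|\Phi\|_{C^{k+2,\alpha}}\le C(1+\|\theta\|_{C^{k+1,\alpha}})$. For $k=0$, $C$ depends only on $M$. For $k\ge1$ it also depends on $k$ and on a bound for $\|\theta\|_{C^{k,\alpha}}$.
\item[(iv)] If $\theta,\bar\theta\in\cA$ have $C^{1,\alpha}$ norms at most $R$, and $\sM(\Phi),\sM(\bar\Phi)\le M$, then
\[
\|\Phi-\bar\Phi\|_{C^{1,\alpha}}\le C(M,R)\|\theta-\bar\theta\|_{C^{0,\alpha}}.
\]
\item[(v)] Given $M$ and $R$ there is $\rho>0$ as follows. Let $\bar\theta\in\cA$ with $\sM(\bar\Phi)\le M$, let $\theta$ have mean zero, and let both have $C^{1,\alpha}$ norm at most $R$. If $\|\theta-\bar\theta\|_{L^\infty}\le\rho$, then $\theta\in\cA$ and $\sM(\mathcal S[\theta])\le2M$.
\end{itemize}
\end{thm}

The \emph{Neumann-to-Dirichlet operator} is $\mathcal T[\theta]=\mathcal S[\theta]|_{\partial\Omega}$. Near $0$, $\mathcal S$ is the solution operator of \cite{LW}.

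\subsection{The Linear Problem}

For a symmetric $2\times2$ matrix field $B$ with divergence-free rows, set
\[
L_Bv=v_{zz}+B:D_X^2v=v_{zz}+\dv_X(B\nabla_Xv).
\]
The cofactor matrix of a Hessian has divergence-free rows. In two dimensions $\cof$ is linear and preserves eigenvalues. Any two solutions of \eqref{MA} therefore satisfy
\begin{equation}\label{diff}
L_B(\Phi-\bar\Phi)=0,\qquad B=\tfrac12\cof(A+\bar A),
\end{equation}
and $B\ge\frac12\cof\bar A$ when $A>0$. We also use the identity
\begin{equation}\label{null}
\int\zeta\det D_X^2v\,dX=-\frac12\int\cof(D_X^2\zeta)\nabla_Xv\cdot\nabla_Xv\,dX,
\end{equation}
valid for $v\in C^2$ when $\zeta$ is smooth and compactly supported, or when both functions are periodic.

We need the following Schauder theory, and its local form \cite{ADN,GT,Lie}. Let $B\in C^{k,\alpha}$ be uniformly positive, and let $\int_\Omega f=\int_{\partial\Omega}g$. Then $L_Bv=f$, $\partial_nv=g$ has a unique mean-zero solution, and
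\begin{equation}\label{Sch}
\|v\|_{C^{k+2,\alpha}}\le C\big(\|f\|_{C^{k,\alpha}}+\|g\|_{C^{k+1,\alpha}}\big),\qquad
\|v\|_{C^{1,\alpha}}\le C\|g\|_{C^{0,\alpha}}\ \text{ if }f=0 .
\end{equation}
The constants depend on the ellipticity of $B$ and on its $C^{k,\alpha}$ norm (respectively its $C^{0,\alpha}$ norm).

\subsection{Proof of Theorem \ref{ell}}

\begin{proof}
\step{I. Uniqueness.} Test \eqref{diff} with $\Phi-\bar\Phi$, and use the trace and Poincar\'e inequalities. This proves (i).

\step{II. The estimate (iii) for $k=0$.} We use Simon's scaling method \cite{Sim}. It suffices to bound the seminorm $[D^2\Phi]_\alpha$. Suppose that $\sM(\Phi_n)\le M$ and
\[
N_n:=[D^2\Phi_n]_\alpha\ge n(1+\|\theta_n\|_{C^{1,\alpha}}).
\]
Put $r_n=N_n^{-1/\alpha}$. Choose two points at which the H\"older quotient of $D^2\Phi_n$ is at least $N_n/2$. They are at distance $O(r_n)$, because $|D^2\Phi_n|\le M$. Let $y_n$ be one of them. If its distance to $\partial\Omega$ is $O(r_n)$ along a subsequence, replace it by the nearest boundary point.

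Let $\Psi_n(y)$ be $r_n^{-2}\Phi_n(y_n+r_ny)$ minus its first-order Taylor polynomial at $0$. Then $\Psi_n$ solves \eqref{MA}, $\sM(\Psi_n)\le M$ and $[D^2\Psi_n]_\alpha=1$. A subsequence converges in $C^2_{\rm loc}$ to a solution $\Psi$ on $\R^3$ or on a half-space. In the second case the gradients of the Neumann data have H\"older seminorm at most $1/n$. So these data converge in $C^{1,\alpha}_{\rm loc}$ to a linear function $\ell(X)$. Subtracting $z\ell(X)$ from $\Psi$ and reflecting evenly gives a $C^2$ solution on $\R^3$.

By Section \ref{s2}, in either case we obtain a convex solution of $\det D^2P=1$ on $\R^3$. Every such solution is a quadratic polynomial, by the J\"orgens--Calabi--Pogorelov theorem (see \cite{Fig}). Hence $\Psi$ is quadratic. The local Schauder estimate, applied to \eqref{diff} for $\Psi_n-\Psi$, now gives $[D^2\Psi_n]_\alpha\to0$ on bounded sets. This contradicts the choice of the two points.

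\step{III. Higher regularity.} Let $k\ge1$, and assume (iii) for $k-1$. Horizontal difference quotients of $\Phi$ solve \eqref{diff} with $B$ bounded in $C^{k-1,\alpha}$. So \eqref{Sch} gives $\|\nabla_X\Phi\|_{C^{k+1,\alpha}}\le C\|\theta\|_{C^{k+1,\alpha}}$. Equation \eqref{MA} then controls $\Phi_{zz}$ in $C^{k,\alpha}$. This proves (iii). Part (iv) follows from (iii), \eqref{diff} and the second estimate in \eqref{Sch}.

\step{IV. Openness.} By \eqref{null}, $\Phi\mapsto(\Delta\Phi-\det D_X^2\Phi,\partial_n\Phi)$ takes values in the space of pairs with $\int f=\int g$. Its derivative is $(L_{\cof A},\partial_n)$, which is invertible by \eqref{Sch}. The inverse function theorem gives (ii).

For (v), let $\theta_s=(1-s)\bar\theta+s\theta$, and consider those $s\in[0,1]$ for which $\theta_s\in\cA$ and $\sM(\mathcal S[\theta_s])\le2M$. This set is closed, by (iii) and the Arzel\`a--Ascoli theorem. On it, $\mathcal S[\theta_s]-\bar\Phi$ is bounded in $C^{2,\alpha}$ and is $O(\rho)$ in $H^1$, so it is small in $C^2$. For small $\rho$ we get $\sM(\mathcal S[\theta_s])\le3M/2$. By (ii) the set is also open, so it is $[0,1]$.
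\end{proof}

\subsection{A Local Estimate Independent of $\sM$}

The next result is proved by harmonic approximation and iteration. It is close in spirit to the theorems of Savin \cite{Sav} and of Goldman and Otto \cite{GO}.

Let $B_r\subset\R^2$ be the disc of radius $r$, and let $Q_r=B_r\times(-r,0]$. Let $\cQ$ be the set of polynomials
\[
q=\ell(X)+\tfrac12S_qX\cdot X+\tfrac12\big(\det(I-S_q)-1\big)z^2,
\]
with $\ell$ affine and $S_q$ symmetric. These are the quadratic solutions of \eqref{MA} with $q_z=0$ on $\{z=0\}$. Given $\Phi$, define the scale-invariant quantities
\[
\cD(r,q)=r^{-5/2}\|\nabla(\Phi-q)\|_{L^2(Q_r)},\qquad \cN(r)=r^{-2}\|\Phi_z(\cdot,0)\|_{L^2(B_r)} .
\]

\begin{thm}\label{flat}
There are absolute constants $\beta\in(0,\frac18)$, $\delta_1>0$ and $C$ as follows. Let $\Phi\in C^2(\overline{Q_{r_0}})$ solve \eqref{MA} with $A>0$. Let $q\in\cQ$ with $|S_q|\le\frac18$, let $0<r_*\le r_0$, and suppose that
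\[
\cD(r_0,q)+\sum_{j\ge0,\ \beta^jr_0\ge r_*}\cN(\beta^jr_0)\le\delta\le\delta_1 .
\]
Then for each $r\in[r_*,r_0]$ there is an affine function $\ell(X)$ such that
\begin{equation}\label{flatc}
r^{-2}|\Phi-q-\ell|+r^{-1}|\nabla_X(\Phi-q-\ell)|\le C\delta^{1/3}\qquad\text{in }Q_{r/2}.
\end{equation}
\end{thm}

\begin{proof}
\step{I. Pointwise bounds.} A concave function $f$ on a disc $B_s(X)$ satisfies $|f(X)|+s|\nabla f(X)|\le Cs^{-2}\|f\|_{L^1}$; see \cite[\S6.3]{EG}. Hence, if $D^2f\le2I$ on $B_s(X)$,
\begin{equation}\label{semi}
|f(X)|+s|\nabla f(X)|\le C\big(s^{-1}\|f\|_{L^2(B_s(X))}+s^2\big).
\end{equation}
Suppose that $|S_q|\le\frac12$ and $\cD(1,q)\le\delta\le1$. Adjust the constant in $q$ so that $v=\Phi-q$ has mean zero. The Poincar\'e and trace inequalities give $\|v(\cdot,z)\|_{L^2(B_1)}\le C\delta$ for every $z$. Since $A>0$, we have $D_X^2v\le2I$. So \eqref{semi} with $s=\delta^{1/3}/4$ gives
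\begin{equation}\label{sup}
|v|+|\nabla_Xv|\le C\delta^{1/3}\qquad\text{in }Q_{1/2}.
\end{equation}

\step{II. One step.} We claim that there are $\beta,C_0,c_0>0$ as follows. If $|S_q|\le\frac14$, $\cD(1,q)\le\delta\le c_0$ and $\cN(1)\le c_0\delta$, then some $q'\in\cQ$ satisfies
\[
|S_{q'}-S_q|\le C_0\delta,\qquad \cD(\beta,q')\le\delta/2 .
\]
The constants $\beta$ and $C_0$ are fixed below. Suppose the claim fails with $c_0=1/n$ for some $\Phi_n,q_n,\delta_n$. Normalise $v_n=\Phi_n-q_n$ to have mean zero. Along a subsequence, $S_{q_n}\to S$, and $v_n/\delta_n\to H$ weakly in $H^1(Q_1)$ and strongly in $L^2(Q_1)$. We have
\[
L_{\cof(I-S_{q_n})}v_n=\det D_X^2v_n .
\]
By \eqref{null}, the right side tested against a fixed function in $C_c^\infty(Q_1)$ is $O(\delta_n^2)$. The Neumann data of $v_n$ are $o(\delta_n)$ in $L^2$. Thus $H$ is a weak solution of $L_{\cof(I-S)}H=0$ with zero Neumann data on $\{z=0\}$. By even reflection, $\|H\|_{C^3(Q_{1/2})}\le C$. Its second-order Taylor polynomial at $0$ has the form
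\[
H_2=\ell'(X)+\tfrac12S'X\cdot X-\tfrac12\big(\cof(I-S):S'\big)z^2,
\]
where $|S'|$ is bounded by an absolute constant, which we take as $C_0$.

Define $q_n'\in\cQ$ by adding $\delta_n\ell'$ to the affine part of $q_n$, and $\delta_nS'$ to $S_{q_n}$. Then $(q_n'-q_n)/\delta_n\to H_2$. So $v=\Phi_n-q_n'$ satisfies $v/\delta_n\to H-H_2$ in $L^2$ and $\|v\|_{H^1}\le C\delta_n$. By \eqref{sup}, also $\|v\|_{L^\infty(Q_{1/2})}\to0$.

Let $\zeta\in C_c^\infty(Q_{2\beta})$ equal $1$ on $Q_\beta$, with $|\nabla\zeta|\le C/\beta$. The function $v$ solves \eqref{diff} with $B\ge\frac14I$. Testing with $\zeta^2v$ and using the Cauchy--Schwarz inequality gives
\[
\frac14\int\zeta^2|\nabla v|^2\le2\int_{\{z=0\}}\zeta^2|v\,v_z|+4\int v^2\big(\zeta_z^2+|\nabla_X\zeta|^2\tr B\big).
\]
The boundary term is $o(\delta_n^2)$. We have no upper bound for $B$, but $\tr B=\tr(I-S_{q_n'})-\frac12\Delta_Xv$, and
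\[
\Big|\int v^2|\nabla_X\zeta|^2\Delta_Xv\Big|=\Big|\int\nabla_X\big(v^2|\nabla_X\zeta|^2\big)\cdot\nabla_Xv\Big|\le C_\beta\|v\|_{L^\infty(Q_{1/2})}\|v\|_{H^1}^2=o(\delta_n^2).
\]
Therefore
\[
\limsup_{n\to\infty}\delta_n^{-2}\int_{Q_\beta}|\nabla v|^2\le C\beta^{-2}\int_{Q_{2\beta}}|H-H_2|^2\le C\beta^7 .
\]
That is, $\cD(\beta,q_n')\le C\beta\delta_n$ for large $n$, with $C$ absolute. Choosing $\beta$ with $C\beta<\frac12$ gives a contradiction.

\step{III. Iteration.} Let $r_j=\beta^jr_0$. For $r_j\ge r_*$ define
\[
\kappa_0=\delta+\cN(r_0)/c_0,\qquad \kappa_{j}=\tfrac12\kappa_{j-1}+\cN(r_j)/c_0 .
\]
Then $\sum\kappa_j\le C\delta$. If $\delta_1$ is small, Step II and scaling give inductively $q_j\in\cQ$ with $\cD(r_j,q_j)\le\kappa_j$ and $|S_{q_j}-S_q|\le C\delta$. Hence $\cD(r,q+\ell_j)\le C\delta$ for $r_{j+1}<r\le r_j$ and a suitable affine $\ell_j$. Now \eqref{sup} gives \eqref{flatc}.
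\end{proof}

\section{Existence and Uniqueness of Classical Solutions}\label{s4}

\begin{proof}[Proof of Theorem \ref{LWP}]
\step{I. Existence.} Let $M=\sM(\mathcal S[\theta_0])$ and $R\ge2\|\theta_0\|_{C^{1,\alpha}}$, and take $\rho$ from Theorem \ref{ell}(v). Put $\theta^0(t)=\theta_0$. Let $\theta^{n+1}$ be the transport of $\theta_0$ by $w^n=\nabla_X^\perp\mathcal T[\theta^n]$. Suppose that on $[0,T]$
\[
\|\theta^n\|_{C^{1,\alpha}}\le R,\qquad \|\theta^n-\theta_0\|_{L^\infty}\le\rho .
\]
Then $\theta^n(t)\in\cA$ with $\sM\le2M$, and $\|w^n\|_{C^{1,\alpha}}\le W=W(M,R)$. By (iv) and interpolation, $w^n$ is continuous in time with values in $C^1$. By \eqref{A2},
\[
\|\theta^{n+1}\|_{C^{1,\alpha}}\le e^{CWT}R/2,\qquad \|\theta^{n+1}-\theta_0\|_{L^\infty}\le WRT .
\]
The mean remains zero. So the bounds hold for all $n$ if $T=T(M,R)$ is small.

The difference $\theta^{n+1}-\theta^n$ is transported by $w^n$, with source $-(w^n-w^{n-1})\cdot\nabla_X\theta^n$. By \eqref{A1} and Theorem \ref{ell}(iv),
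\begin{equation}\label{contr}
\|(\theta^{n+1}-\theta^n)(t)\|_{C^{0,\alpha}}\le C\int_0^t\|(\theta^n-\theta^{n-1})(s)\|_{C^{0,\alpha}}\,ds .
\end{equation}
So $\theta^n$ converges uniformly in time in $C^{0,\alpha}$, and by interpolation in $C^1$. The limit obeys the same bounds and is a classical solution.

\step{II. Regularity.} Let $k\ge1$, and suppose the iterates are bounded in $C^{k,\alpha}$. By Theorem \ref{ell}(iii) and \eqref{A2}, the norms $y_n=\|\theta^n\|_{C^{k+1,\alpha}}$ satisfy
\[
y_{n+1}(t)\le y_0+C\int_0^t(1+y_n+y_{n+1})\,ds .
\]
They are therefore bounded on the same interval $[0,T]$, and we conclude by induction on $k$. If $\theta_0$ is smooth, the equation and Theorem \ref{ell}(ii) give smoothness in time as well.

\step{III. Uniqueness and continuation.} Along a classical solution on a compact interval, $\sM$ is bounded, by Theorem \ref{ell}(v) and compactness. The estimate that gave \eqref{contr} thus applies to the difference of two solutions, and Gr\"onwall's inequality gives uniqueness. Each compact subinterval of $[0,T^*)$ is covered by finitely many intervals as in Step I, so the regularity of Step II persists.

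Suppose that $T^*<\infty$ and $\sM\le M$ on $[0,T^*)$. Then $\nabla_X\theta$ and $\nabla_Xw$ are bounded, and $\|w\|_{C^{1,\alpha}}\le C(1+\|\theta\|_{C^{1,\alpha}})$. By \eqref{A2}, $\|\theta\|_{C^{1,\alpha}}$ stays bounded. Step I then extends the solution past $T^*$, which is impossible.

\step{IV. Small data.} By Theorem \ref{ell}(ii), a small ball of mean-zero functions lies in $\cA$, and there $\|w\|_{C^{1,\alpha}}\le C\|\theta\|_{C^{1,\alpha}}$. So Step I can be run in the ball of radius $2\ep$, with $W=C\ep$ and $T=c/\ep$.
\end{proof}

\section{A Steady State with a Flat Saddle}\label{s5}

From now on $\theta=0$ on $\Gamma_0$. We identify $\Gamma_1$ with $\T^2$ and write $\psi=\mathcal T[\theta]$ for the trace there. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\T^2)$. Averaging \eqref{BVP} in $X$ shows that $\psi$ has mean zero.

The derivative of $\mathcal T$ at $0$ is the Fourier multiplier $\cK$ with symbol $1/\nu(|m|)$ for $m\in\mathbb Z^2\setminus\{0\}$, where $\nu(s)=2\pi s\tanh(2\pi s)$. We set $\cK1=0$. This operator has order $-1$, so it gains one derivative in Sobolev and H\"older spaces. Put $\nu_1=\nu(1)$ and $\nu_2=\nu(\sqrt2)>\sqrt2\,\nu_1$. Let $\Pi$ be the projection onto the four modes with $|m|=1$, and let $\Pi^\perp=I-\Pi$. Finally, let
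\[
p_0=\cos2\pi X_1+\cos2\pi X_2,\qquad X_*=(\tfrac12,0).
\]

\begin{thm}\label{steady}
There are $\tau,\rho,C>0$ such that for every small $\ep>0$ there is a smooth steady solution $\bar\theta$ of SSG, with associated $\bar\Phi,\bar\psi,\bar w$, that has the following properties.
\begin{itemize}
\item[(i)] For each $m$, $\|\bar\Phi\|_{C^m}\le C_m\ep$ once $\ep$ is small enough depending on $m$.
\item[(ii)] $\bar\theta$ equals a constant $\bar c$ on $\{|\bar\psi|\le\tau\ep\}$, and $|\bar\psi|\le\tau\ep/2$ on $B_\rho(X_*)$.
\item[(iii)] $\nabla\bar\psi(X_*)=0$ and $|D^2\bar\psi(X_*)-4\pi^2\ep\diag(1,-1)|\le\ep$.
\item[(iv)] If $\theta$ is a classical solution on $[0,T]$ with $\|\theta(0)-\bar\theta\|_{L^\infty}\le b$ and $b^{1/2}e^{\ep T}\le\ep^5$, then $\|\theta(t)-\bar\theta\|\le Cb^{1/2}e^{\ep t}$ on $[0,T]$.
\end{itemize}
\end{thm}

The point of (iv) is that the rate $\ep$ is far below the stretching rate at the saddle, which is about $4\pi^2\ep$. In this section, constants $C$ are absolute unless a dependence is indicated. We write $o(1)$ for a quantity that can be made arbitrarily small by choosing first $\tau$, and then $\ep$, small.

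\subsection{Construction}

\begin{proof}[Proof of Theorem \ref{steady}(i)--(iii)]
Choose a smooth odd function $F$ with $0\le F'\le1$, such that $F=0$ on $[-\tau,\tau]$ and $F'=1$ outside $[-2\tau,2\tau]$. Then $|F(s)-s|\le\min(|s|,2\tau)$. We work with mean-zero functions that are invariant under $X_1\mapsto-X_1$ and $X_1\leftrightarrow X_2$. Both $\cK$ and $\mathcal T$ preserve this class, and on it $\Pi$ is the projection onto the unit vector $p_0$.

\step{I. The quasi-geostrophic problem.} We solve $p=\mu\cK F(p)$ with $p=p_0+\omega$ and $\Pi\omega=0$. For $0.9\nu_1\le\mu\le1.2\nu_1$, the map $\omega\mapsto\mu\Pi^\perp\cK F(p_0+\omega)$ is a contraction in $L^2$, with constant $\mu/\nu_2<0.9$. Its fixed point is continuous in $\mu$. It satisfies $\|\omega\|\le0.9(\|\omega\|+2\tau)$, so $\|\omega\|\le C\tau$. The remaining equation is $\mu\langle F(p),p_0\rangle=\nu_1$. Since $\langle F(p),p_0\rangle=1+O(\tau)$, the intermediate value theorem gives a solution $\mu=\nu_1+O(\tau)$.

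Bootstrapping shows that $p$ is smooth. As $F$ is $1$-Lipschitz, $p$ is bounded independently of $\tau$ in $H^1$, then in $H^2\subset C^{0,1/2}$, and then in $C^{1,1/2}$. By interpolation, $\omega\to0$ in $C^{1,1/4}$ as $\tau\to0$. Since $\{p_0=0\}$ is a null set, also $F'(p)\nabla p\to\nabla p_0$ in $L^2$.

\step{II. The saddle.} Uniqueness of the fixed point gives $p(X+(\frac12,\frac12))=-p(X)$. With the other symmetries, this gives $p(X_*)=0$ and $\nabla p(X_*)=0$. Hence the smooth function $N=F(p)-p$ satisfies
\[
|N(X_*+Y)|\le\min(2\tau,C|Y|^{3/2}).
\]
The kernel of the first-order operator $D^2\cK$ is $O(|Y|^{-3})$ away from the origin. Also, $N$ is a $C^{1,1/2}$ limit of functions that vanish near $X_*$. Therefore
\[
|D^2\cK N(X_*)|\le C\int|Y|^{-3}\min(\tau,|Y|^{3/2})\,dY\le C\tau^{1/3}.
\]
Since $\omega=\cK[(\mu-\nu_1)p_0+\mu\omega+\mu N]$, it follows that $D^2p(X_*)\to D^2p_0(X_*)=4\pi^2\diag(1,-1)$ as $\tau\to0$.

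\step{III. The semi-geostrophic problem.} Fix a small $\tau$. We solve
\[
p=\ep^{-1}\mathcal T\Big[\ep\mu\Big(F(p)-\int_{\T^2}F(p)\Big)\Big]
\]
for $(\omega,\mu)$, with $\omega\in C^{1,1/2}$. By Theorem \ref{ell}(ii) the right side is smooth up to $\ep=0$, where the equation is that of Step I. The linearisation there is
\[
(\dot\omega,\dot\mu)\mapsto\dot\omega-\mu\cK(F'(p)\dot\omega)-(\dot\mu/\mu)p .
\]
This is a compact perturbation of an isomorphism. For an element of its kernel, applying $\Pi$ gives $|\dot\mu|\le C\|\dot\omega\|$. Applying $\Pi^\perp$ then gives $\|\dot\omega\|\le(0.9+C\tau)\|\dot\omega\|$. So the linearisation is invertible, and the implicit function theorem gives solutions $(p_\ep,\mu_\ep)\to(p,\mu)$. Bootstrapping with Theorem \ref{ell}(ii) shows that $p_\ep$ is smooth, and bounded in each $C^m$ as $\ep\to0$.

Set $\bar\psi=\ep p_\ep$ and $\bar\theta=f(\bar\psi)$, where
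\[
f(s)=\ep\mu_\ep F(s/\ep)+\bar c,\qquad \bar c=-\ep\mu_\ep\int_{\T^2}F(p_\ep).
\]
Then $\bar\psi=\mathcal T[\bar\theta]$, so $\bar\theta$ is steady. Properties (i)--(iii) follow, with $\nabla\bar\psi(X_*)=0$ by symmetry. We also have
\begin{equation}\label{close}
|\mu_\ep-\nu_1|+\|\ep^{-1}\nabla\bar\psi-\nabla p_0\|+\|\ep^{-1}\nabla\bar\theta-\nu_1\nabla p_0\|=o(1).
\end{equation}
\end{proof}

\subsection{Slow Growth of Perturbations}

We adapt Arnold's energy--Casimir method \cite{Arn}.

\begin{proof}[Proof of Theorem \ref{steady}(iv)]
Put $\eta=\theta-\bar\theta$, $v=\Phi-\bar\Phi$ and $\varphi=\psi-\bar\psi$. By continuity it suffices to prove the estimate while $\|\eta\|\le\ep^4$. Theorem \ref{ell}(i) and \eqref{semi} give
\begin{equation}\label{rough}
\|v\|_{H^1(\Omega)}+\|\varphi\|_{H^{1/2}}\le C\|\eta\|,\qquad \|\nabla\varphi\|_{L^\infty}\le C\|\eta\|^{1/3}.
\end{equation}

\step{I. Linearisation.} Let $g$ be smooth with mean zero. Let $H$ be the mean-zero harmonic function with Neumann data $g$ on $\Gamma_1$ and $0$ on $\Gamma_0$. Green's identity gives
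\[
\langle\cK\eta-\varphi,g\rangle=\int_\Omega H\,(\det D_X^2\Phi-\det D_X^2\bar\Phi).
\]
By \eqref{null}, the right side is at most $C\|g\|_{H^3}\|\nabla v\|_{L^2}(\|\nabla v\|_{L^2}+\|\nabla\bar\Phi\|_{L^2})$ in absolute value. So $\|\varphi-\cK\eta\|_{H^{-3}}\le C_\tau\ep\|\eta\|$. Interpolating with the $H^{1/2}$ bound in \eqref{rough},
\begin{equation}\label{lin}
\|\varphi-\cK\eta\|\le o(1)\|\eta\|.
\end{equation}

\step{II. Energy.} Define
\[
\mathcal J(\Phi)=\int_\Omega\tfrac12|\nabla\Phi|^2+\tfrac13\Phi\det D_X^2\Phi,\qquad E(\theta)=\langle\theta,\psi\rangle-\mathcal J(\Phi).
\]
The function $j(s)=\mathcal J(\bar\Phi+sv)$ is a cubic polynomial. Integration by parts and \eqref{BVP} give
\[
j'(0)=\langle\bar\theta,\varphi\rangle,\qquad j'(1)=\langle\theta,\varphi\rangle,\qquad j''(0)=\int_\Omega v_z^2+\cof\bar A\,\nabla_Xv\cdot\nabla_Xv .
\]
Every cubic satisfies $j(1)-j(0)=\frac23j'(0)+\frac13j'(1)+\frac16j''(0)$. Hence
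\begin{equation}\label{rel}
\mathcal R:=E(\theta)-E(\bar\theta)-\langle\bar\psi,\eta\rangle=\tfrac23\langle\eta,\varphi\rangle-\tfrac16j''(0).
\end{equation}
This identity holds for any two admissible solutions, and by Theorem \ref{ell}(i) its right side is $O(\|\eta\|^2)$. Applied to $\theta$ at two nearby times, it gives $\frac{d}{dt}E(\theta)=\langle\psi,\partial_t\theta\rangle=0$.

By the Dirichlet principle,
\[
\int_\Omega|\nabla v|^2\ge\langle\varphi,\cK^{-1}\varphi\rangle\ge2\langle\eta,\varphi\rangle-\langle\eta,\cK\eta\rangle .
\]
Since $|\bar A-I|=o(1)$, it follows from \eqref{rough}, \eqref{lin} and \eqref{rel} that
\[
\mathcal R\le\tfrac12\langle\eta,\cK\eta\rangle+o(1)\|\eta\|^2 .
\]

\step{III. Casimir.} Let $G$ be the Legendre transform of the convex function $s\mapsto\int_0^sf$. It is finite, and Lipschitz on $[-1,1]$ with an absolute constant. Since $0\le f'\le\mu_\ep$,
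\[
G(\theta)-G(\bar\theta)-\bar\psi\eta\ge\eta^2/(2\mu_\ep).
\]
Both $\int G(\theta)$ and $E(\theta)$ are conserved, and they differ from their values at $\bar\theta$ by at most $Cb$. Integrating, we obtain $\|\eta\|^2/(2\mu_\ep)\le\mathcal R+Cb$. Now use Step II, \eqref{close} and
\[
\langle\eta,\cK\eta\rangle\le\nu_1^{-1}\|\Pi\eta\|^2+\nu_2^{-1}\|\Pi^\perp\eta\|^2 .
\]
We find $(\nu_1^{-1}-\nu_2^{-1})\|\Pi^\perp\eta\|^2\le o(1)\|\eta\|^2+Cb$. Therefore
\begin{equation}\label{perp}
\|\Pi^\perp\eta\|\le o(1)\|\Pi\eta\|+Cb^{1/2}.
\end{equation}

\step{IV. The lowest modes.} For a unit vector $g$ in the range of $\Pi$,
\[
\frac d{dt}\langle\eta,g\rangle=\int\big(\eta\nabla^\perp\bar\psi-\varphi\nabla^\perp\bar\theta+\eta\nabla^\perp\varphi\big)\cdot\nabla g .
\]
By \eqref{rough}, the last term is at most $C\|\eta\|^{4/3}=o(1)\ep\|\eta\|$. By \eqref{close} and \eqref{lin}, the first two terms sum to
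\[
\ep\int(\eta-\nu_1\cK\eta)\,\nabla^\perp p_0\cdot\nabla g+o(1)\ep\|\eta\| .
\]
Since $\|\eta-\nu_1\cK\eta\|\le\|\Pi^\perp\eta\|$, estimate \eqref{perp} gives
\[
\Big\|\frac d{dt}\Pi\eta\Big\|\le\ep\big(o(1)\|\Pi\eta\|+Cb^{1/2}\big).
\]
Fix $\tau$, and then restrict $\ep$, so that the factors $o(1)$ here and in \eqref{perp} are at most $1$. Gr\"onwall's inequality and \eqref{perp} complete the proof.
\end{proof}

\section{Breakdown in Finite Time}\label{s6}

\begin{proof}[Proof of Theorem \ref{BU}]
Take the steady state of Theorem \ref{steady}, and let $\mathsf L=D\bar w(X_*)$. By (iii), $\mathsf L$ has eigenvalues $\pm\lambda$ with $38\ep\le\lambda\le41\ep$. Its unit eigenvectors $e_\pm$ make an angle that is bounded away from $0$ and $\pi$. We write $\xi^\pm$ for the components of a vector $\xi$ in this basis. Set
\begin{gather*}
\sigma=\frac1{100(k+1)},\qquad a=\ep^{6/\sigma},\\
r_0=a^\sigma,\qquad d=a^{8\sigma},\qquad R=a^{1-4\sigma},\qquad h=a^{1-\sigma},\qquad T=\frac1\lambda\log\frac{dR}{h^2}.
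\end{gather*}
Thus $a\ll h\ll R\ll d\ll r_0\ll\ep$ and $e^{\lambda T}=a^{-1+6\sigma}$. In particular $T\le C_k\ep^{-1}\log(1/\ep)$. In this section $\ep$ is small depending on $k$, and $o(\cdot)$ refers to the limit $\ep\to0$.

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $\overline{B_1}$. Define
\[
\theta_*=\bar\theta-a\chi\Big(\frac{X-X_*}d\Big)+ad^2\int\chi,\qquad c_*=\bar c+ad^2\int\chi .
\]
This function has mean zero. Since $ad^{-k-2}\le a^{1/2}$, we have $\|\theta_*\|_{C^{k+2}}\le C_k\ep$, and so $\theta_*\in\cA$. Suppose that $\theta$ is a classical solution on $[0,T]$ with $\|\theta(0)-\theta_*\|_{L^\infty}\le a^2$. We derive a contradiction. After replacing $\ep$ by a fixed multiple of itself, this proves the theorem.

Let $V_t$ be the image of $B_{2d}(X_*)$ under the flow of $w$. Let $\Sigma_t$ be the image of the segment $\Sigma_0=\{X_*+se_+:|s|\le d\}$.

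\step{I. Only the plateau reaches the saddle.} We have $e^{\ep T}\le a^{-1/38}$. Theorem \ref{steady}(iv) with $b=2a$, and then \eqref{rough}, give on $[0,T]$
\begin{equation}\label{glob}
\|\Phi-\bar\Phi\|_{H^1}\le a^{2/5},\qquad \|w-\bar w\|_{L^\infty}\le a^{1/8}.
\end{equation}
Along a trajectory, $\bar\psi$ changes at the rate $(w-\bar w)\cdot\nabla\bar\psi$. Its total change is thus at most $C\ep a^{1/8}T<\tau\ep/2$. By Theorem \ref{steady}(ii), any particle that lies in $B_\rho(X_*)$ at some time $t\le T$ started where $\bar\theta=\bar c$. Consequently, in $B_\rho(X_*)$,
\begin{equation}\label{plateau}
|\theta-c_*|\le2a,\qquad |\theta-c_*|\le a^2\ \text{ off }V_t,\qquad \theta-c_*\le-a/2\ \text{ on }\Sigma_t .
\end{equation}

\step{II. The velocity is almost linear above the scale $h$.} Fix $t\le T$ and $X_0\in B_{r_0}(X_*)$. The function
\[
\widetilde\Phi(X,z)=\Phi(X_0+X,1+z)-c_*z
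\]
solves \eqref{MA} in $Q_{r_0}$, with Neumann data $\theta-c_*$. Let $q$ be the second-order Taylor polynomial of $\bar\Phi-\bar c(z-1)$ at $(X_*,1)$, written in the same shifted coordinates. Since $\bar\theta=\bar c$ near $X_*$, we have $q\in\cQ$ and $S_q=D^2\bar\psi(X_*)$. By \eqref{glob} and \eqref{plateau},
\begin{equation}\label{DN}
\cD(r_0,q)\le C\big(r_0^{-5/2}a^{2/5}+\ep r_0+a/r_0\big)\le Ca^\sigma,\qquad \cN(r)\le Ca/r .
\end{equation}
So Theorem \ref{flat} applies with $r_*=h$ and $\delta=Ca^\sigma$. For $X,Y\in B_{r_0/8}(X_*)$, use it with $X_0=Y$ and $r=3|X-Y|+h$. This gives
\begin{equation}\label{vel}
|w(X,t)-w(Y,t)-\mathsf L(X-Y)|\le\gamma\,(|X-Y|+h),\qquad \gamma=Ca^{\sigma/3}.
\end{equation}
Note that $\gamma T\le Ca^{\sigma/6}\log(1/a)=o(1)$.

\step{III. A particle that stays near the saddle.} On the box $\{|(X-X_*)^\pm|\le d\}$,
\[
|w-\mathsf L(X-X_*)|\le a^{1/8}+C\ep d^2=o(\lambda d).
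\]
So $w$ points strictly outward on the two faces $(X-X_*)^+=\pm d$, and strictly inward on the other two. For each outflow face, consider the points of $\Sigma_0$ that first leave the box through that face, before time $T$. These two sets are relatively open and disjoint, and each contains an endpoint of $\Sigma_0$. As $\Sigma_0$ is connected, some trajectory $Y(t)$ that starts on $\Sigma_0$ stays in the box for $0\le t\le T$.

\step{IV. The valley drains.} Let $Z(t)$ be a trajectory with $Z(0)\in V_0$ and $|Z(T)-Y(T)|\le2R$. Put $\xi=Z-Y$. As long as $Z$ lies in $B_{r_0/8}(X_*)$, estimate \eqref{vel} gives
\[
\dot\xi^\pm=\pm\lambda\xi^\pm+O\big(\gamma(|\xi|+h)\big).
\]
Integrating backward from $T$, we find $|\xi(t)|\le CRe^{\lambda T}=Ca^{2\sigma}=o(r_0)$. So $Z$ lies in that disc throughout $[0,T]$.

Define
\[
m(t)=de^{-\lambda t}+Re^{-\lambda(T-t)}+h,\qquad \Lambda=\sup_{[0,T]}|\xi|/m .
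\]
Then $e^{-\lambda|t-s|}m(s)\le m(t)$. Apply Duhamel's formula forward in time to $\xi^-$ and backward in time to $\xi^+$:
\begin{align*}
|\xi^-(t)|&\le Cde^{-\lambda t}+C\gamma T(\Lambda+1)m(t),\\
|\xi^+(t)|&\le CRe^{-\lambda(T-t)}+C\gamma T(\Lambda+1)m(t).
\end{align*}
Since $\gamma T=o(1)$, we get $\Lambda\le C$. This has two consequences.

First, $m(t_1)=3h$ at the time $t_1=\lambda^{-1}\log(d/h)\in(0,T)$. At that time all such trajectories lie within $Ch$ of $Y(t_1)$. The flow preserves area, so
\begin{equation}\label{area}
|V_T\cap B_{2R}(Y(T))|\le Ch^2 .
\end{equation}
Second, $|\xi^+(0)|=o(d)$. One endpoint of $\Sigma_0$ has $|\xi^+(0)|\ge d$, so at time $T$ it lies outside $B_{2R}(Y(T))$.

The curve $\Sigma_T$ therefore joins $Y(T)$ to the exterior of this disc. Choose points of $\Sigma_T$ at distances $2jh$ from $Y(T)$, for $0\le j\le R/2h$. The discs of radius $h$ about them are disjoint and lie in $B_{2R}(Y(T))$. By \eqref{area}, one of these points, $X_0\in\Sigma_T$, satisfies
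\begin{equation}\label{thin}
|V_T\cap B_h(X_0)|\le Ch^3/R=Ca^{2+\sigma}.
\end{equation}

\step{V. A thin valley is not admissible.} Consider $\widetilde\Phi$ at time $T$, centred at this $X_0$. For $a\le r\le h$, estimates \eqref{plateau} and \eqref{thin} give
\[
\cN(r)\le Cr^{-2}\big(a^{2+\sigma/2}+a^2r\big)\le Ca^{\sigma/2}\,\frac ar .
\]
Together with \eqref{DN}, this allows us to apply Theorem \ref{flat} with $r_*=a$ and $\delta=Ca^{\sigma/2}$. Take $r=a$ in \eqref{flatc}. Since $q_z=0$ on $\{z=0\}$ and $|q_{zz}|\le C\ep$,
\[
\widetilde\Phi(0,-a/4)-\widetilde\Phi(0,0)=o(a^2).
\]
On the other hand, $\widetilde\Phi_z(0,0)\le-a/2$ by \eqref{plateau}, and $\widetilde\Phi_{zz}=\det A-1>-1$. Taylor's formula gives
\[
\widetilde\Phi(0,-a/4)-\widetilde\Phi(0,0)\ge\frac{a^2}8-\frac{a^2}{32}.
\]
This is a contradiction for small $\ep$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corSG}]
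Let $P_0$ correspond to $\mathcal S[\theta_*]$ as in Section \ref{s2}. By Theorem \ref{ell}(ii), $\mathcal S[\theta_*]$ is arbitrarily small in $C^{k+2}$. Hence $P_0-\frac12|x|^2$ is arbitrarily small in $C^k$. Now apply Proposition \ref{equiv}, Theorems \ref{LWP} and \ref{BU}, and \eqref{Hess}.
\end{proof}

\section{Closing Remarks}\label{s7}

The natural question left by \eqref{life} is whether $\mathsf T_k(\ep)$ has order exactly $1/\ep$. A positive answer would give a singularity for the finite-depth SQG equation
\begin{equation}\label{eqSQG}
\partial_sg+\nabla^\perp\cK g\cdot\nabla g=0\qquad\text{on }\T^2 .
\end{equation}

\begin{pr}\label{SQG}
If every mean-zero datum in $C^{k+1,\alpha}(\T^2)$ has a global solution of \eqref{eqSQG} in $L^\infty_{\rm loc}([0,\infty);C^{1,\alpha})$, then $\ep\,\mathsf T_k(\ep)\to\infty$ as $\ep\to0$.
\end{pr}

\begin{proof}
Otherwise there are $S<\infty$, $\ep_n\to0$ and solutions $\theta_n$ with $\|\theta_n(0)\|_{C^{k+1,\alpha}}\le\ep_n$ and $T^*<S/\ep_n$. Put $g_n(s)=\ep_n^{-1}\theta_n(s/\ep_n)$. Along a subsequence, $g_n(0)$ converges in $C^1$ to a function in $C^{k+1,\alpha}$. Let $g$ be the solution of \eqref{eqSQG} with this datum.

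Fix $R$. While $s\le S$ and $\|g_n\|_{C^{1,\alpha}}\le R$, the velocity that transports $g_n$ is $\nabla^\perp\cK g_n+O(\ep_nR^2)$ in $C^{1,\alpha}$. By \eqref{A1}, $g_n-g\to0$ uniformly in $C^{0,\alpha}$, and hence in $C^{1,\alpha/2}$. So for large $n$ the gradients of $g_n$ and of its velocity are bounded independently of $R$. Then \eqref{A2} gives $\|g_n\|_{C^{1,\alpha}}\le C_S$, with $C_S\ge1$ independent of $R$.

Take $R=2C_S$. By the last assertion of Theorem \ref{LWP}, the solution now extends in steps of length $c/C_S$ up to $s=S$. This is a contradiction.
\end{proof}

Two further questions remain open. Our proof is by contradiction, so it does not say where the singularity forms, or which of the two terms in $\sM$ becomes unbounded. We also do not know whether breakdown is generic in $\cA$.

\appendix
\section{Auxiliary Results: transport estimates}

Let $w$ be continuous in time with values in $C^1(\T^2)$, and let $\partial_t\theta+w\cdot\nabla\theta=f$. The distance between two trajectories changes at a relative rate of at most $\|\nabla w\|_{L^\infty}$. Differentiating a H\"older quotient along them gives
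\begin{equation}\label{A1}
\|\theta(t)\|_{C^{0,\alpha}}\le\|\theta(0)\|_{C^{0,\alpha}}+\int_0^t\big(\|\nabla w\|_{L^\infty}\|\theta\|_{C^{0,\alpha}}+\|f\|_{C^{0,\alpha}}\big)\,ds .
\end{equation}
Now let $f=0$, let $\theta(0)\in C^{k+1,\alpha}$, and let $w$ be bounded in $C^{k+1,\alpha}$. Then the flow and its inverse are bounded in $C^{k+1,\alpha}$, and hence so is $\theta$. Apply \eqref{A1} to the derivatives of $\theta$ of order at most $k+1$. The source terms are products of a derivative of $\nabla w$ and a derivative of $\nabla\theta$, of total order at most $k$. The interpolation inequalities for H\"older norms then give
\begin{equation}\label{A2}
\|\theta(t)\|_{C^{k+1,\alpha}}\le\|\theta(0)\|_{C^{k+1,\alpha}}+C\int_0^t\big(\|\nabla w\|_{L^\infty}\|\theta\|_{C^{k+1,\alpha}}+\|\nabla w\|_{C^{k,\alpha}}\|\nabla\theta\|_{L^\infty}\big)\,ds .
\end{equation}
Here the $C^{k+1,\alpha}$ norm is the sum of the $C^{0,\alpha}$ norms of the derivatives of order at most $k+1$.

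\end{document}
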